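\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bx}{\mathbf x}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mMCVF}{\ensuremath{m}\textup{MCVF}}

\title[A short proof of the adjoint criterion]{A Short Proof of the Adjoint Criterion for
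Left-Invariant $m$-Modified Conformal Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Li, Deng, and Zhang proved that an even-dimensional real Lie algebra carries a nonzero
  left-invariant $m$-modified conformal vector field for some metric exactly when one of its
  adjoint maps has a nonzero real eigenvalue, and that the metric can then be taken neutral and
  the conformal factor zero. We give a short proof of this theorem. The field is an extremal
  eigenvector in a suitable ideal, and the inverse metric is a hyperbolic plane plus an invariant
  quadratic form. The proof uses the Jordan normal form and Cartan's solvability criterion, but
  no Levi decomposition, real structure theory, or representation theory of $\mathfrak{sl}_2$.
\end{abstract}
\maketitle

\section{Introduction}

When can a left-invariant metric on a Lie group be chosen so that some nonzero left-invariant
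field is $m$-modified conformal? In even dimension, Li, Deng, and Zhang \cite{LDZ} showed that the
answer depends only on the eigenvalues of the adjoint maps. We give a short and elementary proof
of their criterion.

Fix $m>0$. A vector field $X$ on a pseudo-Riemannian manifold $(M,g)$ is an \emph{$m$-modified
conformal vector field} (\mMCVF{}) with constant conformal factor $c\in\R$ if
\begin{equation}\label{eq:field}
  \frac12\mathcal L_Xg-\frac1m X^\flat\otimes X^\flat=cg,\qquad X^\flat=g(X,\cdot).
\end{equation}
These fields were introduced by Zhang and Chen \cite{ZC}, who determined the left-invariant ones
on Riemannian Lie groups. They are special generalized Ricci solitons in the sense of \cite{NR},
and three-dimensional left-invariant examples occur in \cite{Calvaruso}. The following statement
is \cite[Theorem A]{LDZ}. It is applied there to a classification in dimension four, which we do
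not revisit.

\begin{maintheorem}[Li--Deng--Zhang]\label{thm:main}
  For $m>0$ and a real Lie algebra $\g$ of dimension $2k\ge2$, the following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item there is a metric on $\g$ with a nonzero left-invariant \mMCVF{} of constant conformal
    factor;
    \item there is $Y\in\g$ such that $\ad_Y$ has a nonzero real eigenvalue;
    \item there is a metric of signature $(k,k)$ on $\g$ with a nonzero left-invariant \mMCVF{}
    of conformal factor zero.
  \end{enumerate}
\end{maintheorem}

The main implication is (ii)$\Rightarrow$(iii). Its proof in \cite{LDZ}, the only earlier one
known to us, has two branches with separate metric constructions. The first works in the
nilradical and builds the metric from several kinds of blocks. The second takes a Levi
decomposition, finds $\mathfrak{sl}_2(\R)$ in a noncompact simple factor, and splits off that
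factor by representation theory. It then derives an orthogonal normal form for skew-adjoint
nilpotent maps and shears the resulting metric.

We choose the field by a single rule. Consider $\g$, followed by the derived series of the kernel
of its Killing form. In the last of these ideals on which $\ad_Y$ has a nonzero real eigenvalue,
take an eigenvector $X$ whose real eigenvalue has the largest absolute value. This choice and one
bracket identity replace the structure theory of the second branch. After normalizing
$[Y,X]=X$, we obtain the inverse metric in all cases as
\[
  \frac2m XY+Q_0,
\]
where the quadratic form $Q_0$ is annihilated by $\ad_X$. No normal form for skew-adjoint maps,
shear, or modified pair of blocks is needed.

Several ingredients come from earlier work, and we prove each of them below. From \cite{LDZ} we
take the linear equation for the inverse metric and the pairing of Jordan chains. We also take
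from \cite[Proposition 4.4]{LDZ} the idea of descending a series of ideals and deducing even ranks
from the absence of real eigenvalues. The translations of the inverse metric by multiples of
$X^2$ and $XY$ appear, for general manifolds, in the work of Li
\cite[Corollary 2.4 and Section 5]{Li}. The use of an extremal eigenvalue imitates the familiar
proof that a highest root vector satisfies $\ad_X^3=0$.

Section~\ref{sec:reduction} reduces \eqref{eq:field} to linear algebra.
Section~\ref{sec:criterion} proves Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Notation and conventions.}
Vector spaces are real and finite-dimensional, and $n=\dim\g$. A metric on $\g$ is a nondegenerate
symmetric bilinear form, extended to the group by left translation. A nondegenerate form of
signature $(p,q)$ is \emph{split} if $|p-q|\le1$; in even dimension this means neutral.

We write $\kappa(u,v)=\tr(\ad_u\ad_v)$ for the Killing form, which satisfies
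$\kappa([u,v],w)=\kappa(u,[v,w])$, and $\fk=\{u:\kappa(u,\g)=0\}$ for its kernel. The one
structural result we use is Cartan's criterion: a real Lie algebra whose Killing form vanishes is
solvable \cite[Chapter I, Section 7]{Knapp}. The Killing form of an ideal is the restriction of
$\kappa$, so \emph{$\fk$ is a solvable ideal of $\g$}.

\section{Left-invariant fields and inverse metrics}\label{sec:reduction}

Let $V$ have basis $e_1,\dots,e_n$. We identify a symmetric matrix $Q$ with the quadratic
polynomial $\sum_{i,j}Q_{ij}e_ie_j\in S^2V$, which is a quadratic form on $V^*$. If $X\in V$ has
coordinate column $\bx$, then $X^2$ has matrix $\bx\bx^T$. An endomorphism $A$ of $V$ acts on
$S^2V$ by the Leibniz rule:
\[
  A\cdot(uv)=(Au)v+u(Av),\qquad\text{or in matrices}\qquad A\cdot Q=AQ+QA^T.
\]
Sending a metric with Gram matrix $G$ to its inverse $Q=G^{-1}$ is a signature-preserving
bijection from the metrics on $V$ to the nondegenerate elements of $S^2V$.

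\begin{proposition}[{\cite[Section 3]{LDZ}}]\label{prop:reduction}
  Let $X\in\g$ and $A=\ad_X$. A metric on $\g$ with inverse $Q$ satisfies \eqref{eq:field} if and
  only if
  \begin{equation}\label{eq:linear}
    A\cdot Q+2cQ=-\frac2m X^2.
  \end{equation}
\end{proposition}
\begin{proof}
  For left-invariant $u,v$ we have $(\mathcal L_Xg)(u,v)=-g(Au,v)-g(u,Av)$. So \eqref{eq:field}
  reads $A^TG+GA+2cG=-\frac2mG\bx\bx^TG$. Multiply by $Q$ on the left and on the right.
\end{proof}

The next lemma solves the homogeneous equation with $c=0$. It is a classical part of the
description of nilpotent orbits in $\mathfrak{so}(p,q)$; see \cite[Section 9.3]{CM}.

\begin{lemma}\label{lem:split}
  Let $A$ be a nilpotent endomorphism of $V$ such that $\rank A^j$ is even for every odd $j$.
  Then $A\cdot Q_0=0$ for some split $Q_0\in S^2V$.
\end{lemma}
\begin{proof}
  A Jordan basis has $\rank A^{r-1}-2\rank A^r+\rank A^{r+1}$ chains of length $r$, and this
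  number is even when $r$ is even. For chains $e,f$ of the same length $r$, with $Ae_i=e_{i-1}$,
  $Af_i=f_{i-1}$, and $e_0=f_0=0$, put
  \[
    Q_{e,f}=\sum_{i=1}^r(-1)^ie_if_{r+1-i}.
  \]
  The sum $A\cdot Q_{e,f}$ telescopes to zero. If $e\ne f$, then $Q_{e,f}$ is a sum of $r$
  hyperbolic planes. If $r$ is odd, then $Q_{e,e}$ is a sum of $(r-1)/2$ hyperbolic planes and
  one term $\pm e_{(r+1)/2}^2$. Group the chains of each even length in pairs $e,f$ and take
  $Q_{e,f}$ for each pair. For each chain of odd length take $\pm Q_{e,e}$, so that the square
  terms alternate in sign. Let $Q_0$ be the sum of all these forms.
\end{proof}

\section{Proof of the adjoint criterion}\label{sec:criterion}

We first prove necessity, then select the field, and finally write down the metric.

\subsection{Necessity in even dimension}

\begin{proposition}\label{prop:necessity}
  Suppose that $n$ is even and that \eqref{eq:linear} holds with $X\ne0$ and $Q$ nondegenerate.
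  Then some adjoint map has a nonzero real eigenvalue.
\end{proposition}
\begin{proof}
  Suppose $c=0$. If $\xi^TA=0$, then multiplying \eqref{eq:linear} by $\xi^T$ on the left and
  $\xi$ on the right gives $\xi^T\bx=0$. Hence $X\in\im A$, say $X=[X,Z]$, and $\ad_Z$ has the
  eigenvalue $-1$.

  Suppose $c\ne0$, and put $R=Q+\frac1{mc}X^2$. Since $AX=0$, equation \eqref{eq:linear} becomes
  \[
    AR+RA^T+2cR=0.
  \]
  If $R$ is invertible, then $A+2cI=-RA^TR^{-1}$ is singular, because $A$ is. Otherwise $R$, a
  rank-one perturbation of $Q$, has the odd rank $n-1$. The matrix $(A+cI)R$ is skew-symmetric
  and so has even rank, which forces $A+cI$ to be singular. Thus $-2c$ or $-c$ is an eigenvalue
  of $A$.
\end{proof}

\subsection{Choice of the field}

Fix $Y\in\g$. Call a subspace $V\subset\g$ \emph{stable} if $[Y,V]\subset V$, and call the complex
eigenvalues of $\ad_Y|_V$ its \emph{weights}. Let $\g_\mu\subset\g\otimes\C$ be the generalized
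$\mu$-eigenspace of $\ad_Y$. Since $\ad_Y$ is a derivation,
$[\g_\mu,\g_\nu]\subset\g_{\mu+\nu}$. We use two immediate facts.
\begin{enumerate}[label=\textup{(W\arabic*)}]
  \item A stable subspace with no real weight has even dimension.
  \item If $[Y,X]=X$ and $A=\ad_X$, then $\ad_YA=A(\ad_Y+I)$ and $A\g_\mu\subset\g_{\mu+1}$. So
  $A$ is nilpotent. If $V$ is stable, then so is $AV$, and each weight of $AV$ is $\mu+1$ for a
  weight $\mu$ of $V$.
\end{enumerate}

\begin{proposition}\label{prop:choice}
  Suppose that $\ad_Y$ has a nonzero real eigenvalue. After rescaling $Y$, there is $X\ne0$ with
  $[Y,X]=X$ such that the nilpotent map $A=\ad_X$ has the following properties:
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $\rank A^j$ is even for all $j\ge3$;
    \item if $X\in\im A^2$, then $\rank A$ is even.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Since $\fk$ is solvable, the descending chain of ideals
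  \[
    \fa_0=\g,\qquad \fa_1=\fk,\qquad \fa_{i+1}=[\fa_i,\fa_i]\quad(i\ge1)
  \]
  reaches zero. Let $\fa_i$ be the last term with a nonzero real weight, and divide $Y$ by a real
  weight of $\fa_i$ of largest absolute value. Now the real weights of $\fa_i$ lie in $[-1,1]$,
  the only possible real weight of $\fa_{i+1}$ is $0$, and we can choose $0\ne X\in\fa_i$ with
  $[Y,X]=X$. By (W1), property (a) holds as soon as $\im A^3$ has no real weight, because the
  stable subspaces $\im A^j$, $j\ge3$, lie in $\im A^3$.

  Suppose $i\ge1$. Then $\im A^2\subset[\fa_i,\fa_i]=\fa_{i+1}$, so the only possible real weight
  of $\im A^2$ is $0$. Thus $X\notin\im A^2$, and (b) is vacuous. A real weight of
  $\im A^3=A(\im A^2)\subset\im A^2$ would equal both $1$ and $0$. This proves (a).

  Suppose $i=0$. A real weight of $\im A^3$ would lie in both $[-1,1]$ and $[2,4]$, by (W2). This
  proves (a). For (b), assume $X\in\im A^2$ and put $N=\fk\cap\im A$. The alternating form
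  $\kappa(Au,v)=\kappa(X,[u,v])$ has kernel $A^{-1}(\fk)$, so its rank, an even number, is
  $\rank A-\dim N$. By (W1), it suffices to show that $N$ has no real weight. As
  $N\subset\fk=\fa_1$, the only candidate is $0$.

  Let $z\in N\cap\g_0$. Taking weight components of preimages, we can write
  \[
    z=Au,\qquad X=A^2w,\qquad u,w\in\g_{-1}.
  \]
  Since $-2$ is not a weight of $\g$, we have $[w,u]=0$. Since $-1$ and $1$ are not weights of
  the ideal $\fk$, we have $[w,z]=0$ and $Az=0$. The Jacobi identity, in the form
  $\ad_{A^2w}=[A,[A,\ad_w]]$, now gives
  \[
    z=[A^2w,u]=A^2[w,u]-2A[w,z]+[w,Az]=0.
  \]
  Hence $0$ is not a weight of $N$, and (b) follows.
\end{proof}

\subsection{Construction of the neutral metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The implication (iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) follows from
  Propositions~\ref{prop:reduction} and~\ref{prop:necessity}. Assume (ii), and take $X$, $Y$, and
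  $A$ from Proposition~\ref{prop:choice}. Since $AX=0$ and $AY=-X$, we have $A\cdot(XY)=-X^2$.
  Hence
  \[
    Q=\frac2m XY+Q_0
  \]
  solves \eqref{eq:linear} with $c=0$ whenever $A\cdot Q_0=0$. By
  Proposition~\ref{prop:reduction}, it remains to choose $Q_0$ so that $Q$ is split.

  Suppose $\rank A$ is even. By (a) and Lemma~\ref{lem:split}, there is a split $Q_1\in S^2\g$
  with $A\cdot Q_1=0$. Take $Q_0=tQ_1$. Then $Q/t\to Q_1$ as $t\to+\infty$. Split forms are an
  open set, so $Q$ is split for large $t$.

  Suppose $\rank A$ is odd. By (b), there is $\xi\in\g^*$ with $\xi(X)=1$ and $\xi A^2=0$. The
  subspace $W=\ker\xi\cap\ker(\xi A)$ is $A$-invariant and has codimension at most two. It meets
  the plane $U=\operatorname{span}\{X,Y\}$ trivially, since $\xi A(aX+bY)=-b$ and $\xi(aX)=a$.
  Thus $\g=U\oplus W$. On $U$, the map $A$ has rank one and square zero. So $A|_W$ has even rank
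  and, by (a), satisfies the hypothesis of Lemma~\ref{lem:split}. Take a split $Q_0\in S^2W$ with
  $A\cdot Q_0=0$. Then $Q$ is the direct sum of a hyperbolic plane and $Q_0$, so it is split.
\end{proof}

\begin{remark}
  The parity of $n$ entered only in the case $c\ne0$ of Proposition~\ref{prop:necessity}. In every
  dimension, therefore, a nonzero left-invariant \mMCVF{} with $c=0$ exists for some metric if and
  only if (ii) holds. The metric can be taken split, and the field can be taken among the
  eigenvectors of any prescribed $\ad_Y$ as in (ii). In odd dimension, (i) does not imply (ii)
  \cite[Example 4.2]{LDZ}.
\end{remark}

\begin{remark}
  Not every eigenvector can serve as the field, because (b) is necessary when $c=0$. Indeed, by
  \eqref{eq:linear} the matrix $S=AQ+\frac1m\bx\bx^T$ is skew-symmetric and $SA^T=-A^2Q$. If
  $X\in\im A^2$, it follows that $X\in\im S$, so $\im S=\im A$ and $\rank A$ is even. For
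  example, let $\g=(\mathfrak{sl}_2(\R)\ltimes\R^2)\oplus\R$, with the standard triple $(H,E,F)$.
  Then $[H,E]=2E$, but $E\in\im\ad_E^2$ and $\rank\ad_E=3$. So $E$ is not an \mMCVF{} with $c=0$
  for any metric. For $Y=H$, our rule selects a vector of the ideal $\R^2$ instead.
\end{remark}

\end{document}
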